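\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\scat}{sc}
\newcommand{\NP}{{\mathsf{NP}}}
\newcommand{\coNP}{{\mathsf{coNP}}}
\newcommand\pcase[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}

\title{NP-Completeness of Hamilton Cycle and Hamilton Path on Interval Bigraphs and Probe Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
M\"uller showed in 1996 that {\sc Hamilton Cycle} is polynomial-time solvable on convex bipartite graphs and $\NP$-complete on chordal bipartite graphs. We settle the intermediate case of interval bigraphs, the bipartite analogue of interval graphs, by proving that {\sc Hamilton Cycle} and {\sc Hamilton Path} are $\NP$-complete on this class. For every $\varepsilon>0$ this holds even if all intervals have length between $1$ and $1+\varepsilon$, whereas both problems are known to be tractable for intervals of equal length. The same reduction shows that both problems are $\NP$-complete on probe interval graphs, two-directional orthogonal ray graphs and split co-threshold tolerance graphs.
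\end{abstract}

\section{Introduction}\label{s-intro}

Interval graphs are among the best understood inputs for the {\sc Hamilton Cycle} problem. Keil~\cite{Ke85} solved the problem on them in linear time, and a negative answer can always be certified by a vertex set whose removal leaves too many components~\cite{BFGKPP15,HC11}. Suppose now that each interval is colored blue or red, and that the cycle must alternate between the colors. This is {\sc Hamilton Cycle} on interval bigraphs, a class introduced by Harary, Kabell and McMorris~\cite{HKM82} in 1982. M\"uller~\cite{Mu96} gave an efficient algorithm for the case in which the red intervals are single points, and he proved $\NP$-completeness for the much larger class of chordal bipartite graphs. To the best of our knowledge, the case of interval bigraphs has been open since then. We resolve it in this paper. We begin with the definitions needed to describe the earlier work and our results.

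\subsection{Terminology}\label{s-term}

All graphs are finite, simple and undirected. A {\em Hamilton cycle} or {\em Hamilton path} of a graph is a spanning cycle or spanning path, and {\sc Hamilton Cycle} and {\sc Hamilton Path} are the corresponding decision problems. A {\em $2$-factor} is a spanning subgraph in which all degrees are~$2$. A graph is {\em cubic} if all its degrees are $3$, and {\em split} if its vertices can be partitioned into a clique and an independent set. The {\em scattering number} $\scat(G)$ is the maximum of $c(G-S)-|S|$ over all vertex sets $S$ with $c(G-S)\ge 2$, where $c$ counts components.

We call the two sides of a bipartite graph {\em blue} and {\em red}. A bipartite graph is an {\em interval bigraph} if its vertices can be assigned closed real intervals so that a blue and a red vertex are adjacent exactly when their intervals meet. Such an assignment is a {\em model}. The graph is {\em convex} if it has a model in which all intervals of one color are points. A bipartite graph is a {\em two-directional orthogonal ray graph} if its blue vertices can be assigned rightward rays in the plane, and its red vertices upward rays, so that a blue and a red vertex are adjacent exactly when their rays meet. It is {\em chordal bipartite} if it has no induced cycle of length at least~$6$. It is a {\em chain graph} if the neighborhoods of its blue vertices are totally ordered by inclusion. This is equivalent to having no induced $2K_2$, so the red neighborhoods are then totally ordered as well.

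We also consider two superclasses of interval graphs. In a {\em probe interval graph}, each vertex is assigned an interval and some vertices are declared to be {\em probes}. Two vertices are adjacent exactly when their intervals meet and at least one of them is a probe. This class arose in the physical mapping of DNA (see~\cite{MWZ98}). In a {\em co-threshold tolerance graph}~\cite{MRT88}, each vertex $v$ is assigned two numbers $\lambda_v$ and $\rho_v$, and distinct vertices $u,v$ are adjacent exactly when $\lambda_u\le \rho_v$ and $\lambda_v\le \rho_u$. Interval graphs are obtained when all vertices are probes, or when $\lambda_v\le\rho_v$ for all $v$, respectively.

\subsection{Known Results}\label{s-known}

{\it Interval graphs.}
Building on Keil's algorithm, Damaschke~\cite{Da93} showed that a Hamilton path of an interval graph can be rearranged to run from the leftmost to the rightmost interval. Hung and Chang~\cite{HC11} gave a certifying algorithm, which shows that an interval graph $G$ on at least three vertices has a Hamilton cycle exactly when $\scat(G)\le 0$. Broersma, Fiala, Golovach, Kaiser, Paulusma and Proskurowski~\cite{BFGKPP15} extended this characterization to Hamilton-connectivity and computed the scattering number in linear time.

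\medskip
\noindent
{\it Bipartite graphs.}
The following inclusions are well known (see~\cite{HH04,STU10}):
\begin{center}
bipartite permutation $\subset$ convex $\subset$ interval bigraph\\
$\subset$ two-directional orthogonal ray $\subset$ chordal bipartite.
\end{center}
Spinrad, Brandst\"adt and Stewart~\cite{SBS87} solved {\sc Hamilton Cycle} and {\sc Hamilton Path} in polynomial time on the first class. M\"uller~\cite{Mu96} solved {\sc Hamilton Cycle} on the second class, and Liang and Blum~\cite{LB95} did so on its circular version. M\"uller~\cite{Mu96} also proved that both problems are $\NP$-complete on the last class and on strongly chordal split graphs. We know of no earlier classification for the third or fourth class, for probe interval graphs, or for co-threshold tolerance graphs.

\medskip
\noindent
{\it Graphs with a linear structure.}
Bergougnoux and Jaffke~\cite{BJ25} proved that both problems are $\NP$-hard on graphs of linear mim-width~$26$. Their reduction is the closest one to ours, and we return to it in Section~\ref{s-method}. The graphs it produces have induced cycles of length~$6$, so they lie in none of the classes above.

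\subsection{Our Results}\label{s-ours}

We show that in the above sequence of five classes, hardness starts immediately after the convex graphs.

\begin{theorem}\label{t-main}
For every fixed $\varepsilon>0$, {\sc Hamilton Cycle} and {\sc Hamilton Path} are $\NP$-complete on
\begin{enumerate}[\quad(i)]
\item interval bigraphs, and
\item probe interval graphs,
\end{enumerate}
even if the input includes a model in which every interval has length between $1$ and $1+\varepsilon$.
\end{theorem}

The restriction on the lengths is best possible. Interval bigraphs with intervals of equal length are bipartite permutation graphs~\cite{HH04}. In a probe interval graph with intervals of equal length, every vertex lying between two adjacent vertices in the left-to-right order is adjacent to one of them. Such a graph is therefore a cocomparability graph, and both problems are polynomial-time solvable on those~\cite{DDKS91,DS94}.

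\begin{corollary}\label{c-main}
{\sc Hamilton Cycle} and {\sc Hamilton Path} are $\NP$-complete on two-directional orthogonal ray graphs and on split co-threshold tolerance graphs.
\end{corollary}

Co-threshold tolerance graphs are strongly chordal~\cite{MRT88}, so both of M\"uller's hardness results are strengthened. Theorem~\ref{t-main} also shows that, unless $\NP=\coNP$, non-hamiltonian interval bigraphs do not in general have efficiently checkable certificates, such as those that the scattering number provides for interval graphs.

\subsection{Our Proof Method}\label{s-method}

Our method bears some resemblance to the proof of the central result of Broersma et al.~\cite{BFGKPP15}. A {\em spanning $p$-stave} consists of $p$ internally disjoint paths with common ends that together cover the graph. They proved that an interval graph $G$ has a spanning $p$-stave between its leftmost and rightmost vertices exactly when $\scat(G)\le 2-p$. Their proof advances all paths together from left to right, and it certifies the outcome by a sequence of cuts across which the available vertices are counted exactly. Hamilton paths are then obtained by cutting the paths of the stave and merging the parts.

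We use a bundle of parallel paths and a sequence of tight cuts to show that in an interval bigraph merging can be impossible. Draw $p$ horizontal paths above each other, with their vertices in columns that are alternately blue and red. Join each blue vertex to all lower red vertices in the two neighboring columns. The result is an interval bigraph. However, the cut between any two consecutive paths is tight, and so no other spanning subgraph has the same degrees as the $p$ paths. In Section~\ref{s-rigid} we show that this rigidity persists when the paths turn around and pass through small gadgets. They can thus serve as the wires of a planar reduction, which we give in Section~\ref{s-ham}.

Two ideas come from earlier work. Bergougnoux and Jaffke~\cite{BJ25} add unusable edges in this triangular pattern between consecutive columns of gadgets, in order to reduce mim-width. In our setting the gadgets and the turns must fit into the interval model as well, and no wires may cross. Joining the cycles of a $2$-factor by exchanges along a spanning tree goes back to Gilmore and Gomory~\cite{GG64}. Our gadget makes certain pairs of exchanges incompatible, and this is the source of the hardness.

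\section{Rigid Staves and Tight Cuts}\label{s-rigid}

Let $H$ be a bipartite graph in which each vertex $v$ has a position $(x(v),y(v))\in\mathbb{Z}^2$, where $x(v)$ is even if $v$ is blue and odd if $v$ is red. Different vertices may have the same position. We call $y(v)$ the {\em height} of $v$. {\em Column} $t$ is the set of vertices $v$ with $x(v)=t$.

{\em Strip} $t$ is the subgraph of $H$ formed by the edges between columns $t$ and $t+1$ together with their ends. In particular, a vertex of these columns that is incident with no such edge does not belong to the strip. The components of a strip are its {\em pieces}. The {\em range} of a piece or an edge is the smallest real interval containing the heights of its vertices.

A blue vertex $b$ and a red vertex $r$ form a {\em falling pair} if they belong to a common strip and $y(b)>y(r)$. The {\em completion} $H^+$ is obtained from $H$ by adding all falling pairs as edges. We say that the positions form a {\em layout} of $H$ if the following conditions hold.
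\begin{enumerate}
\item[(L1)] Every edge of $H$ joins a blue vertex $b$ and a red vertex $r$ in consecutive columns with $y(b)\le y(r)$.
\item[(L2)] Distinct pieces of the same strip have disjoint ranges.
\item[(L3)] The vertex set of every piece induces a chain graph in $H^+$.
\end{enumerate}
An edge of $H$ is {\em horizontal} if its ends have the same height, and {\em slanted} otherwise. Note that (L3) is automatic for a piece with at most four vertices, because pieces are connected and $2K_2$ is not.

\begin{lemma}\label{l-model}
Let $\varepsilon>0$ be a fixed rational number, and let $H$ be a graph with a layout. Then $H^+$ is an interval bigraph, and a model of $H^+$ with all lengths in $[1,1+\varepsilon]$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first show that any two columns $t$ and $t+1$ induce a chain graph in $H^+$. Vertices outside strip $t$ are isolated in this induced subgraph. By (L2), the pieces of strip $t$ are ordered from bottom to top. A blue vertex of a piece $P$ is adjacent to all red vertices of the pieces below $P$ and to none of the pieces above $P$. Hence the neighborhoods of blue vertices in different pieces are nested. For blue vertices in the same piece this follows from (L3).

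Let $N=|V(H)|$. For a vertex $v$ in column $t$, let $\alpha(v)$ be the number of its $H^+$-neighbors in column $t+1$. Sort column $t$ by non-increasing number of $H^+$-neighbors in column $t-1$, and let $\beta(v)\in\{1,\dots,N\}$ be the rank of $v$ in this order. By the chain property, the neighbors of any vertex in the next column form an initial segment of that column. Thus $u$ in column $t$ and $v$ in column $t+1$ are adjacent if and only if $\beta(v)\le\alpha(u)$.

Put $\delta=\varepsilon/(2+\varepsilon)<1$ and
\[
I_v=\Bigl[\,x(v)+\frac{\delta\,\beta(v)}{N},\ \ x(v)+1+\frac{\delta\,\alpha(v)}{N}\,\Bigr].
\]
If $x(v)=x(u)+1$, then $I_u$ and $I_v$ meet if and only if $\beta(v)\le\alpha(u)$. If $x(v)\ge x(u)+2$, they are disjoint. Vertices in the same column have the same color. So these intervals form a model of $H^+$. Their lengths lie in $[1-\delta,1+\delta]$, and dividing all endpoints by $1-\delta$ brings them into $[1,1+\varepsilon]$.\qed
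\end{proof}

The next lemma is the counting argument on which the reduction rests.

\begin{lemma}\label{l-rigid}
Let $H$ be a graph with a layout, and let $F$ be a spanning subgraph of $H$ that contains every slanted edge. If $F'$ is a spanning subgraph of $H^+$ with $\deg_{F'}(v)=\deg_F(v)$ for all $v$, then $F'$ is a subgraph of $H$.
\end{lemma}

\begin{proof}
Fix an integer $h$. Let $B_h$ and $R_h$ be the sets of blue and red vertices of height at least $h$. The edges of $H^+$ with exactly one end in $B_h\cup R_h$ are of two kinds. Let $D_h$ be the set of those with an end in $B_h$, and let $U_h$ be the set of those with an end in $R_h$. Every spanning subgraph $J$ of $H^+$ satisfies
\begin{equation}\label{e-count}
\sum_{r\in R_h}\deg_J(r)-\sum_{b\in B_h}\deg_J(b)=|E(J)\cap U_h|-|E(J)\cap D_h|,
\end{equation}
because an edge between $B_h$ and $R_h$ contributes once to each sum.

By (L1), no edge of $D_h$ belongs to $H$. An edge of $U_h$ has its red end higher than its blue end, so it is a slanted edge of $H$. Hence, for $J=F$, both sides of~\eqref{e-count} equal $|U_h|$. The left-hand side has the same value for $J=F'$, which forces $E(F')\cap D_h=\emptyset$. This holds for every $h$. As each falling pair $br$ belongs to $D_{y(b)}$, the graph $F'$ contains no falling pair.\qed
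\end{proof}

\section{Hamilton Cycles and Hamilton Paths}\label{s-ham}

In this section we prove Theorem~\ref{t-main} and Corollary~\ref{c-main}. We need two known results. The first is based on the work of Garey, Johnson and Tarjan~\cite{GJT76}.

\begin{lemma}[{\cite[problem GT39]{GJ79}}]\label{l-cubic}
{\sc Hamilton Path} is $\NP$-complete on planar cubic graphs.
\end{lemma}

\begin{lemma}[\cite{RT86,TT86}]\label{l-vis}
Given a planar graph on $n$ vertices, one can compute in polynomial time a drawing with the following properties. The vertices are pairwise disjoint vertical segments, called \emph{bars}. Each edge is a horizontal segment that joins the bars of its ends and meets no other bar. All endpoints of segments have integer coordinates of absolute value $O(n)$.
\end{lemma}

We first describe the reduction without positions. A {\em switch} is the graph with blue vertices $b_1,\dots,b_4$ and red vertices $r_1,\dots,r_4$ in which $b_i$ and $r_j$ are adjacent if and only if $|i-j|\le 1$. The edges $b_ir_i$ are its {\em rungs}. For $i\in\{1,2,3\}$, {\em exchange} $i$ replaces the rungs $b_ir_i$ and $b_{i+1}r_{i+1}$ by the edges $b_ir_{i+1}$ and $b_{i+1}r_i$.

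A permutation that moves each element by at most one is a product of disjoint transpositions of consecutive elements. So a switch has exactly five perfect matchings, and they arise from the rungs by the sets of exchanges
\begin{equation}\label{e-states}
\emptyset,\quad \{1\},\quad \{2\},\quad \{3\},\quad \{1,3\}.
\end{equation}
In particular, exchange $2$ excludes both of the others.

Let $X$ be a cubic graph in which each edge has a designated left end and right end. A {\em network} for $X$ is a bipartite graph $H$ with the following properties.
\begin{enumerate}
\item[(N1)] $H$ has a $2$-factor $F$ consisting of two cycles $A_v$ and $C_v$ for each $v\in V(X)$.
\item[(N2)] $H$ contains pairwise disjoint switches $S_e$, one for each $e\in E(X)$. If $e$ has left end $v$ and right end $w$, then the rungs $b_1r_1$, $b_2r_2$, $b_3r_3$, $b_4r_4$ of $S_e$ are edges of $A_v$, $C_v$, $C_w$, $A_w$, respectively.
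\item[(N3)] Every edge of $H$ that is not an edge of a switch has an end of degree $2$ in $H$.
\end{enumerate}

\begin{lemma}\label{l-network}
A network $H$ for $X$ has a Hamilton cycle if and only if $X$ has a Hamilton path.
\end{lemma}

\begin{proof}
By (N3), every $2$-factor of $H$ contains all non-switch edges. The only switch edges in $F$ are the rungs, since the other switch edges join different cycles of $F$. Thus each switch vertex is incident with exactly one non-switch edge. It follows that the $2$-factors of $H$ are precisely the graphs obtained from $F$ by applying one of the sets in~\eqref{e-states} in each switch.

Suppose that $X$ has a Hamilton path $P$. For each $e\in E(P)$, select exchange~$2$ in $S_e$. For each $v\in V(X)$, choose an edge $e\notin E(P)$ incident with $v$, which is possible as $v$ has degree $3$. Select exchange $1$ in $S_e$ if $v$ is the left end of $e$, and exchange $3$ otherwise. In every switch the selected set appears in~\eqref{e-states}.

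Regard each selected exchange as a link between the two cycles of $F$ whose rungs it removes. The links form a tree on the cycles of $F$: the cycles $C_v$ are linked as in $P$, and each $A_v$ is a leaf attached to $C_v$. An exchange whose two rungs lie on different cycles replaces these cycles by one cycle on the union of their vertex sets. Since the links form a tree, this is what happens at every step when we apply the selected exchanges one at a time. We end with a Hamilton cycle.

Conversely, suppose that $H$ has a Hamilton cycle $Q$. Let $M$ be the set of edges $e$ of $X$ such that $Q$ uses exchange $2$ in $S_e$. The sets $V(A_v)\cup V(C_v)$ partition $V(H)$, and the only edges between different sets are the edges $b_2r_3$ and $b_3r_2$ of the switches. As $Q$ is connected, so is the graph $(V(X),M)$.

For each $v$, the cycle $Q$ also contains an edge leaving $V(A_v)$. Such an edge comes from exchange $1$ or $3$ in a switch $S_e$ with $e$ incident with $v$. By~\eqref{e-states}, we have $e\notin M$. Hence $(V(X),M)$ is connected and has maximum degree at most~$2$. It is a spanning path or cycle of $X$, so $X$ has a Hamilton path.\qed
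\end{proof}

We now use planarity to construct a network that has a layout. The cycles $A_v$ and $C_v$ will be two nested closed curves around the bar of $v$.

\begin{lemma}\label{l-layout}
Given a planar cubic graph $X$, one can construct in polynomial time a network $H$ for $X$ and a layout of $H$ in which all switch edges are horizontal.
\end{lemma}

\begin{proof}
Take the drawing from Lemma~\ref{l-vis} and multiply all coordinates by $40$. The drawing determines the left and right end of each edge. Let $x_v$ be the abscissa of the bar of $v$. For an edge $e$ at height $\eta_e$ with left end $v$, put $\xi_e=x_v+20$ and call $(\xi_e,\eta_e)$ the {\em center} of $e$. Remove from $e$ the points at distance less than $10$ from its center. What remains of the drawing is, for each vertex $v$, a set $T_v$ consisting of the bar of $v$ and three horizontal {\em arms} of length at least $10$. Different sets $T_v$ are at distance at least $10$ in the maximum norm.

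For $d\in\{2,4\}$, let $\Gamma_v^d$ be the set of points at distance exactly $d$ from $T_v$ in the maximum norm. These sets are pairwise disjoint simple closed polygons with horizontal and vertical sides, and their corners have even coordinates. At the free end of each arm, $\Gamma_v^d$ has a vertical side of length $2d$, which we call a {\em cap}. All its other vertical sides have abscissa $x_v\pm d$. We turn the polygons into a graph in three steps.

\pcase{Step 1.} Consider each vertical side that is not a cap, say from $(a,y_1)$ to $(a,y_2)$ with $y_1<y_2$. Move its upper corner to $(a+1,y_2)$, thereby lengthening or shortening the horizontal side at that corner by one. Replace the vertical side by a single edge from a blue vertex at $(a,y_1)$ to a red vertex at $(a+1,y_2)$. We call this edge a {\em turn}.

\pcase{Step 2.} Consider each edge $e$ of $X$, and use coordinates relative to its center. As $\xi_e$ is even, this does not affect the colors. Place the switch $S_e$ at height $0$, with $b_1$ in column $-2$, with $r_1,r_2$ in column $-1$, with $b_2,b_3$ in column $0$, with $r_3,r_4$ in column $1$, and with $b_4$ in column $2$.

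Within the square $[-10,10]^2$, the polygons consist only of four caps and the horizontal sides attached to them. Four of these sides arrive from the left and four from the right, at heights $4,2,-2,-4$. Delete the caps. Prolong the eight sides to the points in the table below, put a vertex at each new end, and join it to the indicated switch vertex. The two ends at $(0,-4)$ are different vertices.
\[
\begin{array}{c@{\qquad}c@{\quad}c@{\qquad}c@{\quad}c}
\text{height}&\text{end of left side}&\text{joined to}&\text{end of right side}&\text{joined to}\\ \hline
4&(-1,4)&b_2&(1,4)&b_3\\
2&(-3,2)&b_1&(3,2)&b_4\\
-2&(-2,-2)&r_1&(2,-2)&r_4\\
-4&(0,-4)&r_2&(0,-4)&r_3
\end{array}
\]

\pcase{Step 3.} Replace each horizontal side, as modified in Steps 1 and 2, by a path between its two end-vertices with one vertex at each of its integer points. We call these paths {\em rows}.

\medskip
Let $H$ be the resulting graph. It has $O(|V(X)|^2)$ vertices. Each polygon has become a cycle in which every cap is replaced by a path through one rung. Let $A_v$ and $C_v$ be the cycles arising from $\Gamma_v^2$ and $\Gamma_v^4$, respectively. Then (N1) and (N2) hold. Every vertex of a row has degree $2$, which gives (N3). All switch edges are horizontal, and (L1) follows from Step~1 and the table.

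It remains to check (L2) and (L3). Horizontal sides of the same height were originally at distance at least $2$, so they are still disjoint after Step~1. In Step~2 they can come to share only an endpoint. Hence two row edges in the same strip have different heights. The turns lie in strips $a$ with $a\equiv\pm2,\pm4\pmod{40}$, whereas $\xi_e\equiv20\pmod{40}$ for all $e$. So every strip falls under exactly one of the following cases.

\pcase{Case 1:} strip $a$ contains a turn. The turns in this strip come from disjoint vertical sides on the line $x=a$, so their ranges are disjoint. Consider a row edge from $(a,y)$ to $(a+1,y)$. The point $(a,y)$ lies on the original horizontal side, because Step~1 moves corners only to the right, and only by one. If $y$ is in the range of a turn of the strip, then $(a,y)$ also lies on the corresponding vertical side. It is then a common corner of the two sides, and the row edge shares an end with the turn. Hence every piece is a single row edge, or a turn with at most one row edge at each end, and distinct pieces have disjoint ranges. No piece has more than four vertices.

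\pcase{Case 2:} the strip lies between columns $\xi_e-3$ and $\xi_e+3$ for some $e$. The range of each piece of this strip is contained in $[\eta-4,\eta+4]$ for some multiple $\eta$ of $40$, so we may treat each $\eta$ separately. If $(\xi_e,\eta)$ is not a center, these pieces are single row edges at different heights. Otherwise we use coordinates relative to that center. The construction is symmetric under the reflection that replaces $x$ by $-x$ and each index $i$ by $5-i$, so there are three strips to consider.

Between columns $-3$ and $-2$, the pieces are three row edges, at heights $4,-2,-4$, and the edge from $b_1$ to $(-3,2)$, with range $[0,2]$.

Between columns $-2$ and $-1$, the pieces are two row edges, at heights $4$ and $-4$, and the path on the four vertices $r_2,b_1,r_1,(-2,-2)$, with range $[-2,0]$.

Between columns $-1$ and $0$ there is a single piece. Let $f$ be the vertex at $(-1,4)$, let $g$ be the vertex at $(-1,-4)$, and let $z$ be the neighbor of $g$ at $(0,-4)$. The edges of the piece are $b_2f$, $b_2r_1$, $b_2r_2$, $b_3r_2$, $zr_2$ and $zg$. Its falling pairs are $b_2g$ and $b_3g$. In the subgraph of $H^+$ induced by the piece we therefore have
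\[
N(z)=N(b_3)=\{r_2,g\}\subseteq\{f,r_1,r_2,g\}=N(b_2),
\]
so this subgraph is a chain graph.

\pcase{Case 3:} neither of the above applies. Then all pieces are single row edges at different heights.

\medskip
Thus (L2) and (L3) hold in every strip.\qed
\end{proof}

The following theorem covers all our graph classes at once. A {\em blue extension} of a bipartite graph is a graph obtained from it by adding any set of edges, possibly empty, between blue vertices.

\begin{theorem}\label{t-red}
Let $\varepsilon>0$ be a fixed rational number. Given a planar cubic graph $X$, one can construct in polynomial time interval bigraphs $G$ and $G'$, with models whose lengths lie in $[1,1+\varepsilon]$, such that for all blue extensions $\widehat G$ of $G$ and $\widehat G'$ of $G'$ the following are equivalent:
\begin{enumerate}[\quad(i)]
\item $X$ has a Hamilton path;
\item $\widehat G$ has a Hamilton cycle;
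\item $\widehat G'$ has a Hamilton path.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the network constructed in Lemma~\ref{l-layout}, let $F$ be its $2$-factor from (N1), and put $G=H^+$. Lemma~\ref{l-model} provides the model. The $2$-factor $F$ contains every non-switch edge, and hence every slanted edge.

As $H$ has a $2$-factor, exactly half of its vertices are red. They form an independent set in $\widehat G$, so a Hamilton cycle of $\widehat G$ alternates between the colors and lies in $G$. It has the same degrees as $F$, so it lies in $H$ by Lemma~\ref{l-rigid}. Thus $\widehat G$ and $H$ have the same Hamilton cycles, and (i) and (ii) are equivalent by Lemma~\ref{l-network}.

To construct $G'$, let $a$ be the smallest abscissa of a point on the polygons $\Gamma_v^d$, and choose a vertical side on the line $x=a$. It lies to the left of all bars, so it is not a cap, and both horizontal sides attached to it go to the right. Let $pq$ be the corresponding turn, with $p$ at $(a,y_1)$ and $q$ at $(a+1,y_2)$. Obtain $H'$ from $H$ by deleting $pq$ and prolonging the two rows to the left. The lower row is prolonged from $p$ to a new end $s$ at $(a-3,y_1)$, and the upper row from $q$ to a new end $t$ at $(a-1,y_2)$. Both $s$ and $t$ are red.

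The piece containing $pq$ is replaced by two horizontal edges, at heights $y_1$ and $y_2$. The strips to the left of column $a$ contain only edges of these two rows. Hence we have a layout of $H'$. Put $G'=(H')^+$, with the model from Lemma~\ref{l-model}. Let $F'$ be obtained from $F-pq$ by adding the new vertices and edges. It contains all slanted edges of $H'$, and it has degree $1$ at $s$ and $t$ and degree $2$ elsewhere.

The only strip containing $s$ is a single edge. The only strip containing $t$ has no vertex higher than $t$. So neither vertex is in a falling pair, and both have degree $1$ in $\widehat G'$. Therefore any Hamilton path $Q$ of $\widehat G'$ has ends $s$ and $t$, and it has the same degrees as $F'$. Since $F'$ is bipartite, the blue and red degree sums of $Q$ are equal. As $Q$ has no edge with two red ends, it has none with two blue ends either. Hence $Q$ lies in $G'$, and by Lemma~\ref{l-rigid} it lies in $H'$.

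Finally, Hamilton paths of $H'$ correspond to Hamilton cycles of $H$ through $pq$, by deleting the new vertices and restoring $pq$. Every Hamilton cycle of $H$ contains $pq$, because $p$ has degree $2$ in $H$. So (i) and (iii) are equivalent by Lemma~\ref{l-network}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-main} and Corollary~\ref{c-main}]
Both problems belong to $\NP$. By decreasing $\varepsilon$ we may assume that it is rational. Lemma~\ref{l-cubic} and Theorem~\ref{t-red} give $\NP$-hardness on interval bigraphs. For each of the other classes, it suffices to turn an interval bigraph with a model $([\ell_v,u_v])_v$ into a blue extension that lies in the class.

Declaring the blue vertices to be the probes gives a probe interval graph with the same intervals, and this graph is a blue extension.

Assign to each blue vertex $b$ the rightward ray from $(\ell_b,u_b)$, and to each red vertex $r$ the upward ray from $(u_r,\ell_r)$. These rays meet if and only if $\ell_b\le u_r$ and $\ell_r\le u_b$, that is, if and only if the two intervals meet. So the bigraph itself is a two-directional orthogonal ray graph.

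Lastly, let $K$ exceed the difference between any two endpoints in the model. Put $(\lambda_b,\rho_b)=(\ell_b,u_b+K)$ for blue $b$, and $(\lambda_r,\rho_r)=(\ell_r+K,u_r)$ for red~$r$. In the resulting co-threshold tolerance graph, the blue vertices form a clique and the red vertices form an independent set. Moreover, $b$ and $r$ are adjacent if and only if $\ell_b\le u_r$ and $\ell_r\le u_b$. This graph is split and is a blue extension.\qed
\end{proof}

\section{Future Work}\label{s-con}

We finish with three questions suggested by the reduction.

Our intervals have almost equal lengths, but the number of different lengths is unbounded. Is {\sc Hamilton Cycle} polynomial-time solvable on interval bigraphs with two interval lengths, or with any fixed number of them?

Parallel rows give rise to long chains of nested intervals in both colors. If no blue interval properly contains another, then the neighbors of each red vertex are consecutive among the blue vertices, so the graph is convex. Does the problem remain tractable when chains of properly nested blue intervals have bounded size? An algorithm might sweep a bounded number of paths in the manner of~\cite{BFGKPP15}.

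Theorem~\ref{t-main} implies that finding a longest path or a smallest path cover is $\NP$-hard on interval bigraphs and on probe interval graphs. How well can these two problems be approximated on these classes?

\end{document}
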